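\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\Gal{\mathrm{Gal}}
\def\I{{\mathcal I}}
\def\O{{\mathcal O}}
\def\bmu{\boldsymbol \mu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\title[Criteria for semistable reduction]
{A short proof of the Silverberg--Zarhin criteria for semistable reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\maketitle

\section{Introduction}

In this note we give a short proof of two criteria of Silverberg and Zarhin
for semistable reduction. Throughout, $X$ denotes an abelian variety over a
discretely valued field $F$, $\I$ the absolute inertia group, and $n$ a
positive integer which is invertible in the residue field.

The criteria are Theorems 4.4 and 4.5 of \cite{reduction}. They assert that,
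for $n \ge 5$, semistable reduction is equivalent to each of two conditions
on the group $X_n$ of $n$-torsion points. The first is that $(\sigma-1)^2$
kills $X_n$ for all $\sigma \in \I$. The second is that some subgroup of
$X_n$ and its orthogonal complement under the Weil pairing are both fixed
pointwise by $\I$. In Theorem \ref{main} we prove both criteria in their full
generality. Corollaries \ref{raynaud} and \ref{isotropic} recover the
consequences for full and partial level structures, and in \S\ref{small} we
comment on the case $n<5$.

The proof in \cite{reduction}, like the later versions in \S 5 of
\cite{degree} and \S 5 of \cite{etale}, starts from Grothendieck's semistable
reduction theorem and his Galois criterion. It then needs three more
ingredients. The first is the theorem that an element of $\I$ has a
characteristic polynomial on the $\ell$-adic Tate module which lies in
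$\Z[x]$ and does not depend on $\ell$ (Th\'eor\`eme 4.3 of \cite{SGA}). The
second is a local-to-global argument, which shows that $(\alpha-1)^2/n$ is an
algebraic integer for each eigenvalue $\alpha$ (Lemma 5.2 of
\cite{semistab}). The third is a theorem on congruences for roots of unity of
arbitrary order (Corollary 3.3 of \cite{serrelem}).

Our proof starts from the same two theorems of Grothendieck, neither of which
involves $n$, and quotes none of the three further results. If $X$ is not
semistable, we pass to a field which is maximal among those, inside a fixed
finite extension, over which $X$ is still not semistable. This yields a
single prime $q$ such that, for every prime $\ell$ dividing $n$, some element
of $\I$ has an eigenvalue of order exactly $q$ on the $\ell$-adic Tate
module. There is then no need to compare eigenvalues for different $\ell$.
Each $\ell$ gives information about the same rational number $q^2/n^{q-1}$,
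and we find that this number is an integer, which forces $n \le 4$. In the
other direction, the counting argument of Proposition 4.3 of \cite{reduction}
is replaced by reducing Grothendieck's criterion modulo $n$.

Several of the ideas are old. Passing to a root of unity $\zeta$ of prime
order $q$ and factoring $q$ in $\Z[\zeta]$ is the classical way to prove the
lemma of Minkowski and Serre (see \S 21 of \cite{Mumford}), which
\cite{serrelem} generalizes. Our choice of field is a rudimentary form of
Grothendieck's observation that the failure of semistability is measured by a
finite quotient of $\I$ independent of $\ell$ (see \S 4.1 of \cite{SGA} and
\S 4 of \cite{inertia}). The use of duality in Lemma \ref{dual} comes from
\cite{reduction}. The contribution of this note is to make the reduction to
prime order on the Galois side, before $\ell$ is chosen.

\section{Notation and definitions}

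Write $v$ for the valuation on $F$ and $p \ge 0$ for its residue
characteristic. We do not assume that $F$ is henselian or that the residue
field is perfect. Fix a separable closure $F^s$ and a valuation ${\bar v}$ on
$F^s$ above $v$, so that $\I \subseteq \Gal(F^s/F)$ is the inertia group of
${\bar v}$. Extensions of $F$ are always taken inside $F^s$.

\begin{defn}
Suppose $K$ is a finite extension of $F$. We call $X$ {\em semistable over}
$K$ if $X \times_F K$ has semistable reduction at the restriction of
${\bar v}$ to $K$. We put $\I_K = \I \cap \Gal(F^s/K)$; this is the inertia
group of ${\bar v}$ over $K$.
\end{defn}

For a prime $\ell \ne p$, write $T_\ell$ for the $\ell$-adic Tate module of
$X$. It is a free $\Z_\ell$-module of finite rank, and as Galois modules
\begin{equation}
\label{tate}
X_n \cong \bigoplus_{\ell \mid n} T_\ell/nT_\ell.
\end{equation}
Eigenvalues on $T_\ell$ are taken in an algebraic closure of $\Q_\ell$.

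Write $X^\ast$ for the dual of $X$, and
$e_n : X_n \times X_n^\ast \to \bmu_n$ for the Weil pairing, which is perfect
and Galois-equivariant. The orthogonal complement in $X_n^\ast$ of a subgroup
$S \subseteq X_n$ is denoted $S^{\perp}$, and the group of points of $X_n$
fixed by $\I$ is denoted $X_n^\I$.

\section{Preliminaries}

The next two theorems, both due to Grothendieck, are all that we quote from
the theory of reduction of abelian varieties.

\begin{thm}[Semistable Reduction Theorem]
\label{potential}
There is a finite Galois extension $L$ of $F$ over which $X$ is semistable.
\end{thm}

\begin{proof}
This is \cite[3.6]{SGA}; it is also \cite[\S 7.4, Theorem 1]{BLR}.
\end{proof}

\begin{thm}[Galois Criterion]
\label{galois}
Suppose $K$ is a finite extension of $F$ and $\ell \ne p$ is a prime. The
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is semistable over $K$,
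\item[(ii)] no element of $\I_K$ has an eigenvalue other than $1$ on
$T_\ell$,
\item[(iii)] $(\sigma-1)(\tau-1)T_\ell = 0$ for all $\sigma, \tau \in \I_K$.
\end{enumerate}
\end{thm}

\begin{proof}
This is \cite[3.5 and 3.8]{SGA}. The equivalence of (i) and (iii) is also
\cite[\S 7.4, Theorem 6]{BLR}, where (iii) is expressed by saying that
inertia acts trivially on a submodule $T'$ of $T_\ell$ and on $T_\ell/T'$.
\end{proof}

\begin{rem}
In \cite{reduction}, condition (iii) is recorded only for $\sigma = \tau$.
The difference is slight. If $(\sigma-1)^2 = 0$ on $T_\ell$ for all
$\sigma \in \I_K$, then $\sigma^{\ell^m} = 1 + \ell^m(\sigma-1)$ on $T_\ell$
for all $m \ge 0$, so $\I_K$ acts through a pro-$\ell$ quotient. Such a
quotient is tame, and hence has a topological generator $\gamma$. Each
$\sigma-1$ then acts as a $\Z_\ell$-multiple of $\gamma-1$, which gives
(iii).
\end{rem}

\begin{lem}
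\label{dual}
Suppose $S$ is a subgroup of $X_n$. Then $\I$ fixes $S^\perp$ pointwise if
and only if $(\sigma-1)X_n \subseteq S$ for all $\sigma \in \I$.
\end{lem}

\begin{proof}
Since $n$ is invertible in the residue field, $\I$ fixes $\bmu_n$. Hence for
$\sigma \in \I$, $x \in X_n$, and $y \in X_n^\ast$ we have
\begin{equation}
\label{adjoint}
e_n((\sigma-1)x,y) = e_n(x,(\sigma^{-1}-1)y).
\end{equation}
As $e_n$ is perfect, $\sigma^{-1}-1$ kills $S^\perp$ exactly when
$(\sigma-1)X_n$ is orthogonal to $S^\perp$, that is, contained in $S$.
\end{proof}

\section{Criteria for semistable reduction}

\begin{thm}[Theorems 4.4 and 4.5 of \cite{reduction}]
\label{main}
Suppose $n \ge 5$ and $p$ does not divide $n$. The following conditions are
equivalent:
\begin{enumerate}
\item[(i)] $X$ is semistable over $F$,
\item[(ii)] $X_n$ has a subgroup $S$ such that $\I$ fixes both $S$ and
$S^\perp$ pointwise,
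\item[(iii)] $(\sigma-1)^2X_n = 0$ for all $\sigma \in \I$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and put $S = X_n^\I$. By Theorem \ref{galois}(iii) and
\eqref{tate}, we have $(\tau-1)X_n \subseteq S$ for all $\tau \in \I$. Lemma
\ref{dual} now gives (ii).

Assume (ii). By Lemma \ref{dual},
$(\sigma-1)^2X_n \subseteq (\sigma-1)S = 0$ for all $\sigma \in \I$, which is
(iii).

Assume (iii), and suppose that (i) fails. Take $L$ as in Theorem
\ref{potential}. Among the fields between $F$ and $L$ over which $X$ is not
semistable, choose a maximal one, $K$. Then $K \ne L$, so we can fix a prime
$q$ dividing $[L:K]$.

Let $\ell$ be any prime dividing $n$. By Theorem \ref{galois}, some
$\sigma \in \I_K$ has an eigenvalue $\zeta \ne 1$ on $T_\ell$. The image of
$\sigma^q$ in $\Gal(L/K)$ has order dividing $[L:K]/q$, so its fixed field
$K'$ is strictly larger than $K$. Thus $X$ is semistable over $K'$. Since
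$\sigma^q \in \I_{K'}$, Theorem \ref{galois} shows that $\zeta^q = 1$. So
$\zeta$ is a primitive $q$-th root of unity.

By (iii) and \eqref{tate}, $(\sigma-1)^2/n$ is an endomorphism of $T_\ell$.
Its eigenvalue $(\zeta-1)^2/n$ therefore lies in the ring of integers $\O$ of
$\Q_\ell(\zeta)$. Since $1-\zeta$ divides each $1-\zeta^i$, we have in $\O$
the divisibilities
$$
n^{q-1} \ \Big|\ (1-\zeta)^{2(q-1)} \ \Big|\
\prod_{i=1}^{q-1}(1-\zeta^i)^2 = q^2.
$$
Hence the rational number $q^2/n^{q-1}$ is integral at $\ell$. This is true
for every prime $\ell$ dividing $n$, with the same $q$, so $q^2/n^{q-1}$ is a
positive integer. As $q \le 2^{q-1}$, we obtain
$$
n^{q-1} \le q^2 \le 4^{q-1},
$$
contrary to the hypothesis $n \ge 5$.
\end{proof}

As in \cite{reduction}, the criteria in terms of level structures follow.

\begin{cor}[Raynaud; Proposition 4.7 of \cite{SGA}]
\label{raynaud}
Suppose $m \ge 3$, $p$ does not divide $m$, and $\I$ fixes $X_m$ pointwise.
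Then $X$ is semistable over $F$.
\end{cor}

\begin{proof}
For $\sigma \in \I$ we have $m(\sigma-1)X_{m^2} = (\sigma-1)X_m = 0$. Thus
$(\sigma-1)X_{m^2} \subseteq X_m$, and so $(\sigma-1)^2X_{m^2} = 0$. Apply
Theorem \ref{main} with $n = m^2$.
\end{proof}

\begin{cor}[Theorem 6.2 of \cite{semistab} and Theorem 4.6 of
\cite{reduction}]
\label{isotropic}
Suppose $n \ge 5$, $p$ does not divide $n$, and $\lambda$ is a polarization
of $X \times_F F^s$ fixed by $\I$. Equip $X_n$ with the alternating pairing
$(x,y) \mapsto e_n(x,\lambda(y))$.
\begin{enumerate}
\item[(i)] If $X_n^\I$ contains a maximal isotropic subgroup of $X_n$, then
$X$ is semistable over $F$.
\item[(ii)] The converse holds if the degree of $\lambda$ is prime to $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $D = \sum_{\sigma \in \I}(\sigma-1)X_n$. By \eqref{adjoint}, $D$ is
orthogonal to $X_n^\I$.

A maximal isotropic subgroup $H$ for an alternating pairing is its own
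orthogonal complement. So if $H \subseteq X_n^\I$, then
$D \subseteq H \subseteq X_n^\I$, and condition (iii) of Theorem \ref{main}
holds. This proves (i).

In (ii) the pairing is perfect, so \eqref{adjoint} shows that the orthogonal
complement of $D$ is exactly $X_n^\I$. If $X$ is semistable over $F$, then
$D \subseteq X_n^\I$ by Theorem \ref{galois}(iii) and \eqref{tate}. Thus $D$
is isotropic, and any maximal isotropic subgroup containing $D$ lies in
$X_n^\I$.
\end{proof}

\section{Small $n$}
\label{small}

The hypothesis $n \ge 5$ enters the proof of Theorem \ref{main} only in its
last line. For any $n \ge 2$ not divisible by $p$, the argument shows that if
(iii) holds and $X$ is not semistable over $F$, then $n^{q-1}$ divides $q^2$
for some prime $q$. This leaves $(n,q) = (2,2)$, $(4,2)$, and $(3,3)$. These
cases are analyzed in \cite{degree}, and all three occur.

For example, $y^2 = x^3 - 9x$ has additive reduction over $\Q_3$, and its
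points of order $2$ are rational. By the computation in the proof of
Corollary \ref{raynaud}, it satisfies (iii) for $n = 4$, and hence for
$n = 2$. The curve $y^2 = x^3 + 25$ has additive reduction over $\Q_5$. It
satisfies (ii), and hence (iii), for $n = 3$, with $S = S^\perp$ generated by
the point $(0,5)$.

\begin{rems}
These examples show why the primes dividing $n$ have to be considered
together. If $n$ has a prime power divisor which is at least $5$, then one
Tate module suffices, here and in \cite{reduction}. For $n = 6$ and $n = 12$,
however, the criterion is false for every prime power dividing $n$. Choosing
$q$ before $\ell$ lets one argument cover all $n \ge 5$.

The exponent $2$ plays no special role in the passage from (iii) to (i). If
$k \ge 1$, $(\sigma-1)^kX_n = 0$ for all $\sigma \in \I$, and $X$ is not
semistable over $F$, then the same lines show that $n^{q-1}$ divides $q^k$
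for some prime $q$. Equivalently, $n = q^m$ with $m(q-1) \le k$. These are
precisely the elements of the exceptional set $N(k)$ of \cite{serrelem} and
\cite{etale}.
\end{rems}

\begin{thebibliography}{99}

\bibitem{BLR} S.\ Bosch, W.\ L\"utkebohmert, M.\ Raynaud, N\'eron models,
Ergeb.\ Math.\ Grenzgeb.\ (3) {\bf 21}, Springer, Berlin, 1990.

\bibitem{SGA} A.\ Grothendieck, {\em Mod\`eles de N\'eron et monodromie},
Expos\'e IX of SGA7 I, Lecture Notes in Math.\ {\bf 288}, Springer, Berlin,
1972, pp.\ 313--523.

\bibitem{Mumford} D.\ Mumford, Abelian varieties, Oxford University Press,
London, 1970.

\bibitem{semistab} A.\ Silverberg, Yu.\ G.\ Zarhin, {\em Semistable reduction
and torsion subgroups of abelian varieties}, Ann.\ Inst.\ Fourier {\bf 45}
(1995), 403--420.

\bibitem{serrelem} A.\ Silverberg, Yu.\ G.\ Zarhin, {\em Variations on a
theme of Minkowski and Serre}, J.\ Pure Appl.\ Algebra {\bf 111} (1996),
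285--302.

\bibitem{reduction} A.\ Silverberg, Yu.\ G.\ Zarhin, {\em Reduction of
abelian varieties}, arXiv:alg-geom/9602014.

\bibitem{degree} A.\ Silverberg, Yu.\ G.\ Zarhin, {\em Semistable reduction
of abelian varieties over extensions of small degree}, J.\ Pure Appl.\
Algebra {\bf 132} (1998), 179--193; arXiv:alg-geom/9702004.

\bibitem{inertia} A.\ Silverberg, Yu.\ G.\ Zarhin, {\em Subgroups of inertia
groups arising from abelian varieties}, J.\ Algebra {\bf 209} (1998),
94--107; arXiv:alg-geom/9706002.

\bibitem{etale} A.\ Silverberg, Yu.\ G.\ Zarhin, {\em \'Etale cohomology and
reduction of abelian varieties}, Bull.\ Soc.\ Math.\ France {\bf 129} (2001),
141--157; arXiv:math/9808125.

\end{thebibliography}
\end{document}
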